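\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\a{\alpha}
\def\h{\mathfrak{h}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\Cs{\mathcal{C}^*}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The domain of convergence of Eisenstein series]{The domain of convergence of Kac--Moody Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the real Kac--Moody group of an arbitrary symmetrizable generalized Cartan matrix. We determine the largest open set on which a Borel Eisenstein series on $G$ converges absolutely; it contains the whole region over the open Tits cone. We also show that, outside a set of measure zero, the series converges throughout the Godement range as soon as its terms tend to zero throughout that range. The exceptional set is empty if and only if the Dynkin diagram has no affine subdiagram. In every infinite type, convergence extends to a set of positive measure beyond the arithmetic translates of the Tits cone region. On affine groups it holds almost everywhere at small negative level.
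\end{abstract}

\maketitle

\section{Introduction}

On a reductive group, an Eisenstein series converges at every point once its spectral parameter lies in Godement's cone. This is where Langlands' theory \cite{La} begins. On Kac--Moody groups, where such series are expected to bear on $L$-functions \cite{Sh} and on string amplitudes \cite{FK}, convergence depends on the group variable as well.

For affine groups at positive level, Garland proved convergence almost everywhere \cite{G04} and then everywhere \cite{G06}, and Liu \cite{Li} treated number fields. Carbone, Lee and Liu \cite{CLL1} obtained almost-everywhere convergence for symmetric hyperbolic groups of rank $2$. The work closest to ours is that of Carbone, Garland, Lee, Liu and Miller \cite{CGLLM}. For nonsingular symmetrizable Cartan matrices they proved convergence almost everywhere over the open Tits cone. They proved it everywhere over that cone under a combinatorial hypothesis, their Property~4.2, which excludes $E_{10}$ and $E_{11}$. Over function fields, Lee, Liu and Oliver \cite{LLO} needed no such hypothesis. All of these results concern the Tits cone, and the question of the full range of convergence in the group variable is raised in \cite[\S1]{CGLLM}.

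\medskip
\noindent{\bf The domain of convergence}

Let $G=UA^+K$ be the Iwasawa decomposition of the complete real Kac--Moody group attached to a symmetrizable generalized Cartan matrix $\mathsf A$. Let $a(g)$ be the $A^+$-component of $g$, $B$ the Borel subgroup, and $\Gamma=G_\Z$; see Section~\ref{sec:groups}. The Borel Eisenstein series is
\[
E_\lambda(g)\ =\sum_{\gamma\in(\Gamma\cap B)\backslash\Gamma}a(\gamma g)^{\lambda+\rho},\qquad \lambda\in\h^*_\C .
\]
The Godement range $\G$ consists of the $\lambda$ with $\re\lambda(\a_i^\vee)>1$ for every simple coroot. We write $A_{\mathfrak C}=\exp\mathfrak C$, where $\mathfrak C$ is the interior of the Tits cone. Topology and measure refer to $G/K\cong U\times A^+$, with $U$ regarded as a projective limit of real Lie groups. Consider the three sets
\begin{align*}
\Omega&=\text{the interior of }\{g:\ \textstyle\sup_{\gamma\in\Gamma}a(\gamma g)^\rho<\infty\},\\
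\E&=\{g:\ E_\lambda(g)\text{ converges absolutely for every }\lambda\in\G\},\\
\N&=\{g:\ \text{the terms of $E_\lambda(g)$ tend to $0$ for every }\lambda\in\G\}.
\end{align*}
The main theorem of \cite{CGLLM} says that $\Gamma UA_{\mathfrak C}K\subset\E$ when $\mathsf A$ is nonsingular and has their Property~4.2. Our main result is the following.

\begin{theorem}\label{main}
Let $\mathsf A$ be any symmetrizable generalized Cartan matrix. Then $\Gamma UA_{\mathfrak C}K\subset\Omega\subset\E\subset\N$, and the following hold.
\begin{enumerate}
\item For each $\lambda\in\G$, the largest open set on which $E_\lambda$ converges absolutely is $\Omega$. The convergence is uniform on compact subsets of $\G\times\Omega$. For $\lambda\notin\G$ the series converges absolutely nowhere.
\item The set $\N\setminus\E$ has measure zero.
\item If $\mathsf A$ has no affine subdiagram, then $\Omega=\E=\N$. Unless $\mathsf A$ is of finite type, this set is not contained in the closure of $\Gamma UA_{\mathfrak C}K$.
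\item If $\mathsf A$ has an affine subdiagram, then $\E\setminus\overline\Omega$ has positive measure, and there is a point of $\N$ at which no $E_\lambda$ converges absolutely.
\end{enumerate}
\end{theorem}

Thus the trivial necessary condition for convergence is always sufficient almost everywhere, and it is sufficient everywhere exactly when there is no affine subdiagram. Hyperbolic groups of rank $2$ fall under (3), while $E_{10}$ and $E_{11}$ fall under (4). Part (4) comes from the behavior of affine groups on the other side of the boundary of the Tits cone.

\begin{theorem}\label{affine}
Let $\mathsf A$ be of affine type, with null root $\delta$. There is $\kappa>0$ such that, for every $H\in\h$ with $\delta(H)>-\kappa$, we have $ue^H\in\E$ for almost all $u\in U$. If $\delta(H)<0$, then each $E_\lambda(ue^H)$ fails to converge absolutely for a dense set of $u$.
\end{theorem}

In Section~\ref{sec:ae} we prove (2) by adapting Godement's integral argument (see \cite{Bo}). The group $G$ has no Haar measure, but enough invariance survives in rank one. In Section~\ref{sec:ev} we bound $E_\lambda$ by twice the sum of those terms which lie in a Siegel set, and show that on $\Omega$ there are finitely many of them. This gives (1). Part (3) is proved in Section~\ref{sec:noaff}. Section~\ref{sec:neg} proves (4) and Theorem~\ref{affine}, using the Gindikin--Karpelevich formula with a spectral parameter that varies with the Bruhat cell.

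\medskip
\noindent{\bf Remark:} Parts (2) and (3) concern convergence on the whole Godement range, as does the theorem of \cite{CGLLM}. For a single $\lambda$ we identify only the interior of the set of convergence. We do not determine the best value of $\kappa$.

\section{Kac--Moody groups}\label{sec:groups}

Let $I=\{1,\dots,r\}$, and let $(\h,\{\a_i\},\{\a_i^\vee\})$ be a real realization of $\mathsf A=(a_{ij})_{i,j\in I}$, so that $\a_j(\a_i^\vee)=a_{ij}$. We write $\Phi_\pm$ for the positive and negative roots of the Kac--Moody algebra $\mathfrak g$, $W=\langle s_i\rangle$ for the Weyl group, and $(\cdot|\cdot)$ for the standard invariant form on $\h$ and $\h^*$ \cite{K}. Put $\Phi_w=\Phi_+\cap w^{-1}\Phi_-$. Recall that $\Phi_v\subset\Phi_w$ if and only if $\ell(w)=\ell(wv^{-1})+\ell(v)$, and that then $\Phi_w=\Phi_v\sqcup v^{-1}\Phi_{wv^{-1}}$.

Fix $\rho,\varpi_j\in\h^*$ with $\rho(\a_i^\vee)=1$ and $\varpi_j(\a_i^\vee)=\delta_{ij}$. We call $\mu\in\h^*$ dominant if all $\mu(\a_i^\vee)\ge0$, and let $\Cs$ be the open cone where all $\mu(\a_i^\vee)>0$. Let $Q_+=\sum_i\R_{\ge0}\a_i$. For $\theta=\sum n_i\a_i$ put $\hgt\theta=\sum n_i$ and $\supp\theta=\{i:n_i\ne0\}$. Set
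\[
|w|=\hgt(\rho-w\rho)\ \ge\ \ell(w).
\]
For $S\subset I$ let $W_S=\langle s_i:i\in S\rangle$. An \emph{affine subdiagram} is a connected subset $S\subset I$, possibly $I$ itself, whose Cartan matrix is of affine type.

\begin{lemma}\label{weyl}
Let $\mu\in\Cs$.
\begin{enumerate}
\item[(a)] For $w\in W$ we have $\mu-w\mu\in Q_+$ and $\hgt(\mu-w\mu)\asymp|w|\asymp|w^{-1}|$.
\item[(b)] If $|w_n|\to\infty$, then a subsequence of $(\mu-w_n\mu)/\hgt(\mu-w_n\mu)$ converges. Its limit $\omega\neq0$ satisfies $(\omega|\omega)=0$ and $W\omega\subset Q_+$.
\item[(c)] Let $0\ne\theta\in Q_+$ satisfy $\theta(\a_i^\vee)\le0$ for $i\in\supp\theta$. Then $(\theta|\theta)\le0$, with equality if and only if $\theta(\a_i^\vee)=0$ for all $i\in\supp\theta$. In that case the components of $\supp\theta$ are affine, and $\theta$ is a positive combination of their null roots.
\item[(d)] Let $J\subset I$, let $w\ne1$ be the shortest element of $W_Jw$, and write $\mu-w\mu=\sum n_i\a_i$. Then $n_i\le2^r\max_{j\notin J}n_j$ for all $i$.
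\end{enumerate}
\end{lemma}

\begin{proof}
For a reduced word $w=s_{j_1}\cdots s_{j_\ell}$ we have
\[
\mu-w\mu=\sum_k\mu(\a_{j_k}^\vee)\,s_{j_1}\cdots s_{j_{k-1}}\a_{j_k},
\]
and the roots in this sum are positive. Together with $(\rho|\rho-w\rho)=(\rho|\rho-w^{-1}\rho)$, this gives (a). In (b), put $N_n=\hgt(\mu-w_n\mu)$. Then $(\omega|\omega)=\lim(\mu|\mu)/N_n^2$ and $v\omega=\lim(\mu-vw_n\mu)/N_n$. Part (c) follows from $(\theta|\theta)=\sum n_i(\theta|\a_i)$ for $\theta=\sum n_i\a_i$, and from \cite[Theorem~4.3]{K}.

For (d), apply the letters of $w$ to $\mu$ from right to left. The letter $s_j$ raises the current coefficient $n_j$ to
\[
n_j'=-n_j+\mu(\a_j^\vee)+\sum_{i\ne j}|a_{ji}|n_i .
\]
Hence $2n_j'\ge n_i$ for each node $i$ joined to $j$. Suppose that $i\in J$ occurs in the word. Its leftmost occurrence cannot be commuted to the front, so some $j$ joined to $i$ occurs further left, and the final coefficients satisfy $n_i\le2n_j$. Repeating this at most $r$ times, we reach a node outside $J$.
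\end{proof}

We call $\omega$ in (b) a \emph{limit direction} of $(w_n\mu)$. These vectors are analogs of the limit roots of \cite{HLR}.

Let $G$ be the complete real group of \cite{CG} and \cite[\S2]{CGLLM}. It is built on an irreducible integrable module $V$ with highest weight $\Lambda$, which we take in $\Cs$ as in \cite{CLL2}, and $\Gamma$ is the stabilizer of the lattice $V_\Z$. When $\mathsf A$ is singular, we add finitely many such modules to $V$ so that $\h$ acts faithfully, and adjoin $A^+=\exp\h$ to the group. The decomposition $G=UA^+K$ holds with uniqueness \cite{DGH,CLL2}, and we put $H(g)=\log a(g)$. For each $i$ there is a homomorphism $\varphi_i:SL_2(\R)\to G$ carrying $SL_2(\Z)$ into $\Gamma$ and $SO(2)$ into $K$. We write $u_{\a_i}(x)$ for the image of $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Each $w\in W$ has a representative $\dot w\in\Gamma\cap K$.

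A set $\Theta\subset\Phi_+$ closed under addition of roots defines the subgroup $U_\Theta=\exp\prod_{\a\in\Theta}\mathfrak g_\a$ of $U=U_{\Phi_+}$. Let $U_d$ be the normal subgroup defined by the roots of height greater than $d$. We give $U=\varprojlim U/U_d$ the limit of the usual Lie group topologies, so that $G/K\cong U\times\h$ is metrizable. Right $K$-invariant subsets of $G$ are regarded as subsets of $G/K$. The space $(\Gamma\cap U)\backslash U$ is a projective limit of compact nilmanifolds, and it has a unique invariant probability measure $du$ \cite{G04,CGLLM}. On $(\Gamma\cap U)\backslash G/K$ we use the measure
\[
dg=e^{-2\rho(H)}\,du\,dH .
\]

Fix $i$ and put $U^{(i)}=U_{\Phi_+\setminus\{\a_i\}}$. Every point of $G/K$ is uniquely of the form $u'u_{\a_i}(x)y^{\a_i^\vee/2}e^ZK$, with $u'\in U^{(i)}$, $Z\in\ker\a_i$, and $z=x+\sqrt{-1}\,y$ in the upper half plane. Here $y=e^{\a_i(H(g))}$. In these \emph{$i$-coordinates}, $\gamma=\varphi_i(\gamma_0)$ acts by
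\begin{equation}\label{coords}
(u',z,Z)\longmapsto(\gamma u'\gamma^{-1},\gamma_0z,Z).
\end{equation}

We call the elements of $\B=(\Gamma\cap B)\backslash\Gamma$ \emph{chambers}, and denote the identity coset by $o$. The Bruhat decomposition and the transitivity of $SL_2(\Z)$ on $\mathbb P^1(\Q)$ give the usual identification of $\B$ with the building $B_\Q\backslash G_\Q$. For $b=[\gamma]$ and $c=[\gamma']$, write $w(b,c)=w$ if $\gamma'\gamma^{-1}\in BwB$. Put
\[
w(c)=w(o,c),\qquad \B_S=\{c:w(c)\in W_S\},\qquad H_g([\gamma])=H(\gamma g).
\]
The \emph{$i$-neighbors} of $b=[\gamma]$ are the chambers $c$ with $w(b,c)=s_i$. They are the cosets of $\varphi_i\left(\begin{smallmatrix}*&*\\p&q\end{smallmatrix}\right)\gamma$, one for each coprime pair $(p,q)$ with $p\ge1$. Let $w=s_{i_\ell}\cdots s_{i_1}$ be reduced. Then $w(b,c)=w$ if and only if there is a gallery $b=c_0,\dots,c_\ell=c$ in which $c_k$ is an $i_k$-neighbor of $c_{k-1}$, and this gallery is unique. In particular, $\Gamma$ is generated by $\Gamma\cap B$ and the groups $\varphi_i(SL_2(\Z))$. By \eqref{coords} it acts on $G/K$ by homeomorphisms.

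The positivity in the next lemma goes back to Garland \cite[Lemma~6.1]{G07}.

\begin{lemma}\label{gallery}
For a gallery as above, let $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\a_{i_k}$, $1\le k\le\ell$, be the roots in $\Phi_w$. Then
\begin{equation}\label{height}
H_g(c)=w\Big(H_g(b)+\sum_{k=1}^\ell t_k\beta_k^\vee\Big),
\end{equation}
where $t_k\ge0$ depends only on $g$, $c_{k-1}$ and $c_k$. Fix $b$ and the word, and let $g$ range over a compact set. Then an upper bound on all the $t_k$ leaves finitely many possibilities for $c$.
\end{lemma}

\begin{proof}
Let $\ell=1$ and $b=[\gamma]$, and let $z$ be the $i$-coordinate of $\gamma g$. By \eqref{coords},
\[
H_g(c)=H_g(b)-\log|pz+q|\,\a_i^\vee=s_i\big(H_g(b)+t\a_i^\vee\big),
\]
where
\begin{equation}\label{t}
t=\tfrac12\log\big(p^2+(px+q)^2/y^2\big)\ \ge\ 0 .
\end{equation}
For $z$ in a compact set, a bound on $t$ bounds $p$ and $q$. The general case follows by induction on $\ell$.
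\end{proof}

For dominant $\mu$ and $w=w(b,c)$, it follows that
\begin{equation}\label{basic}
\mu(H_g(c))\le(w^{-1}\mu)(H_g(b)),\qquad (w\mu)(H_g(c))\ge\mu(H_g(b)).
\end{equation}
Note also that $g\in\N$ if and only if $\mu(H_g(c))\to-\infty$ on $\B$ for every $\mu\in\Cs$.

\section{Almost-everywhere convergence}\label{sec:ae}

In this section $F$ and $F'$ denote Borel functions $G/K\to[0,\infty]$ which are left invariant under $\Gamma\cap B$. Integrals are over $(\Gamma\cap U)\backslash G/K$. Put $TF(g)=\sum_{[\gamma]\in\B}F(\gamma g)$.

\begin{lemma}\label{adjoint}
We have $\int(TF)F'\,dg=\int F\,(TF')\,dg$.
\end{lemma}

\begin{proof}
Let $T_w$ be the part of $T$ coming from the chambers with $w(c)=w$, and let $P_i=1+T_{s_i}$. In $i$-coordinates, $dg$ is a constant multiple of
\[
du'\;\frac{dx\,dy}{y^2}\;e^{-2\rho(Z)}dZ,\qquad 0\le x<1,
\]
where $du'$ is the invariant probability measure on $(\Gamma\cap U^{(i)})\backslash U^{(i)}$. By uniqueness, $du'$ is preserved under conjugation by $\varphi_i(SL_2(\Z))$. So the displayed expression is invariant under \eqref{coords} for $\gamma_0\in SL_2(\Z)$. Folding the strip $0\le x<1$ onto a fundamental domain $\mathcal D$ of the modular group gives
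\[
\int(P_iF)F'\,dg=\int_{z\in\mathcal D}(P_iF)(P_iF')\,dg .
\]
Hence $P_i$ is symmetric. So is $T_{s_i}$: subtract $\int FF'\,dg$ when this is finite, and use monotone convergence in general. For a reduced word $w=s_{i_\ell}\cdots s_{i_1}$ we have $T_w=T_{s_{i_1}}\cdots T_{s_{i_\ell}}$. Thus $T_{w^{-1}}$ is the transpose of $T_w$, and we sum over $w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}(2)]
The set $\N$ is $\Gamma$-invariant. It is Borel, because by convexity it suffices to test a countable dense set of $\mu\in\Cs$. For $g\in\N$, the function $\rho(H_g(c))$ attains its maximum at a finite number $n(g)\geq1$ of chambers. Put $\phi(g)=1/n(g)$ if $g\in\N$ and $o$ is one of these chambers, and $\phi(g)=0$ otherwise. Then $T\phi$ is the indicator function of $\N$.

Fix a real $\lambda\in\G$. Since $\Cs$ is an open cone, we can write $\lambda-\rho=\sum_j\mu_j$, where the $\mu_j\in\Cs$ form a basis of $\h^*$. The set $\N$ is the union of the $\Gamma$-invariant sets
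\[
\N_M=\{g\in\N:\ \mu_j(H_g(c))\le M\text{ for all $j$ and }c\},\qquad M=1,2,\dots
\]
Let $F(g)=a(g)^{\lambda+\rho}1_{\N_M}(g)$. By Lemma~\ref{adjoint},
\[
\int_{\N_M}\phi\,E_\lambda\,dg=\int\phi\,TF\,dg=\int F\,dg\le\int_{\mu_j(H)\le M\ \forall j}e^{\sum_j\mu_j(H)}\,dH<\infty .
\]
So $\phi=0$ almost everywhere on the invariant set $D=\{g\in\N:E_\lambda(g)=\infty\}$. Since $T1_D$ vanishes off $D$, the measure of $D$ is
\[
\int1_D\,T\phi\,dg=\int\phi\,T1_D\,dg=0.
\]
Apply this to a countable dense set of real $\lambda\in\G$. This suffices, because for fixed $g$ the real $\lambda$ with $E_\lambda(g)<\infty$ form a convex set.
\end{proof}

\section{Everywhere convergence}\label{sec:ev}

We begin with the reduction step of classical reduction theory, which Garland also used for loop groups \cite{G80}. Fix $g$, a set $S\subset I$, and $R\ge3$. A chamber $c$ is \emph{$(S,R)$-reduced} if $\a_i(H_g(c))\ge-R$ for all $i\in S$. If $c$ is not, choose an $i\in S$ for which the inequality fails, and let $\pi(c)$ be an $i$-neighbor of $c$ at which $\a_i(H_g(\cdot))$ is largest. Every orbit of the modular group contains a point with $y\ge\sqrt3/2$. Together with \eqref{t}, this gives
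\begin{equation}\label{step}
H_g(\pi(c))=H_g(c)+\tau\a_i^\vee,\qquad 1\le\tau\le-\a_i(H_g(c)).
\end{equation}
So $\pi$ does not decrease $\mu(H_g(\cdot))$ for dominant $\mu$. If this function is bounded above for some $\mu\in\Cs$, then iterating $\pi$ leads to an $(S,R)$-reduced chamber, which we call the $(S,R)$-\emph{reduction} of $c$.

\begin{proposition}\label{contract}
Let $\mu\in2\rho+\Cs$. There is $R=R(\mu)\ge3$ with the following property. For any $g$ and $S$ such that $(S,R)$-reduction terminates for every chamber of $\B_S$, we have
\[
\sum_{c\in\B_S}e^{\mu(H_g(c))}\ \le\ 2\sum_{\substack{c\in\B_S\\ (S,R)\text{-reduced}}}e^{\mu(H_g(c))}.
\]
\end{proposition}

\begin{proof}
Suppose that $b=[\gamma]$ is the image under $\pi$ of one of its $i$-neighbors, and let $z$ be the $i$-coordinate of $\gamma g$. Then $z$ has the largest imaginary part in its orbit, so nonzero vectors of $\Z z+\Z$ have length at least $1$. Hence at most $9L^2$ of them have length at most $L$.

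If the $i$-neighbor $c$ indexed by $(p,q)$ has $\a_i(H_g(c))<-R$, then $|pz+q|^2>e^R/2$. Moreover
\[
e^{\mu(H_g(c))}=|pz+q|^{-\mu(\a_i^\vee)}e^{\mu(H_g(b))}.
\]
Since $\mu(\a_i^\vee)>2$, for $R$ large in terms of $\mu$ these terms add up to at most $e^{\mu(H_g(b))}/2r$. So the sum over $\pi^{-1}(b)$ is at most half the term of $b$. The chambers needing exactly $n$ steps therefore contribute at most $2^{-n}$ times the sum over the reduced chambers.
\end{proof}

Fix $\mu\in\Cs$. Let $\Omega_\mu$ be the interior of the set of $g$ for which $\mu(H_g(\cdot))$ is bounded above on $\B$. It is $\Gamma$-invariant, and $\Omega=\Omega_\rho$. We shall show that a point of $\Omega_\mu$ has finitely many reduced chambers. The first step is to see that a small change of $g$ can remove the terms of \eqref{height} belonging to roots of large height.

\begin{lemma}\label{flatten}
Let $d\ge1$, $g\in G$ and $w(c)=v$. Let $\mathcal W$ be the set of $w'\in W$ such that $\hgt(v^{-1}\a)>d$ for all $\a\in\Phi_{w'}$. There is $g'\in U_dg$ such that, for every $w'\in\mathcal W$, some chamber $c'$ with $w(c,c')=w'$ satisfies $H_{g'}(c')=w'H_g(c)$.
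\end{lemma}

\begin{proof}
Let $c=[\gamma]$. Write $\gamma=b_0\dot vn$ with $b_0\in B$ and $n\in U$, and let $\gamma g=ue^Hk$ be the Iwasawa decomposition. The sets
\[
\Theta=\{\a\in\Phi_+:\hgt(v^{-1}\a)>d\},\qquad \Theta'=\{\a\in\Phi_+:\mathcal W\a\subset\Phi_+\}
\]
are closed under addition of roots, and their union is $\Phi_+$. The element $b_0$ acts on $U_{j-1}/U_j$ by scaling root spaces. So the intersections of $b_0U_\Theta b_0^{-1}$ and $U_{\Theta'}$ with $U_{j-1}$ together span this quotient, for every $j$. Successive approximation gives $u=u_1u_2$ with $u_1\in b_0U_\Theta b_0^{-1}$ and $u_2\in U_{\Theta'}$.

Put $g'=\gamma^{-1}u_1^{-1}\gamma g$. Then $g'\in U_dg$, because $n^{-1}\dot v^{-1}U_\Theta\dot vn\subset U_d$. For $w'\in\mathcal W$ we have $\dot w'u_2\dot w'^{-1}\in U$, and so $H(\dot w'\gamma g')=H(\dot w'u_2e^H)=w'H$.
\end{proof}

For a limit direction $\omega$, let $\Psi(\omega)$ be the set of positive real roots $\beta$ with $\omega(\beta^\vee)>0$. The first paragraph of the next proof is an elementary form of the finiteness of low elements in Coxeter groups; compare \cite{DFHM}.

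\begin{lemma}\label{unbounded}
Let $\omega$ be a limit direction of $(w_n^{-1}\mu)$, let $d\ge1$, and suppose that
\[
\{\beta\in\Psi(\omega):\hgt\beta\le d\}\subset\Phi_v\subset\Psi(\omega).
\]
If $w(c)=v$ and $\omega(v^{-1}H_g(c))<0$, then there is $g'\in U_dg$ such that $\mu(H_{g'}(\cdot))$ is unbounded above on $\bigcup_n\{c':w(c')=w_n\}$.
\end{lemma}

\begin{proof}
Pass to the subsequence defining $\omega$. A positive real root $\beta$ lies in $\Phi_{w_n}$ if and only if $(w_n^{-1}\mu)(\beta^\vee)<0$. Hence $\Phi_v\subset\Phi_{w_n}$ for large $n$. Let $d'\ge d$ bound the heights of the roots in $\Phi_v$, and let $v_n$ have minimal length subject to
\[
\{\beta\in\Phi_{w_n}:\hgt\beta\le d'\}\subset\Phi_{v_n}\subset\Phi_{w_n}.
\]
If $v_n^{-1}\a_i<0$, then $\Phi_{s_iv_n}=\Phi_{v_n}\setminus\{-v_n^{-1}\a_i\}$. So minimality gives $\hgt(v_n^{-1}\a_i)\ge-d'$ for all $i$. Pass to a subsequence along which these $r$ integer sequences are nondecreasing. The finite sets $\Phi_{v_n^{-1}}$ then decrease, so we may assume that $v_n=\tilde v$ is constant. Now $\Phi_v\subset\Phi_{\tilde v}\subset\Phi_{w_n}$, and all roots of $\Phi_{w_n}\setminus\Phi_{\tilde v}$ have height greater than $d$.

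We go from $v$ to $\tilde v$ one letter at a time, changing $c$ and moving $g$ within $U_dg$ so as to keep $\omega(w(c)^{-1}H_g(c))<0$. Consider a step from $w(c)$ to $s_iw(c)$, with new root $\beta=w(c)^{-1}\a_i$. If $\hgt\beta>d$, apply Lemma~\ref{flatten} with $w'=s_i$. Otherwise $\beta\notin\Psi(\omega)$, and by \eqref{height} any $i$-neighbor of $c$ will do.

We may thus assume that $w(c)=\tilde v$ and $\omega(Y)<0$, where $Y=\tilde v^{-1}H_g(c)$. Lemma~\ref{flatten}, applied to the elements $w_n\tilde v^{-1}$, gives a single $g'$ and chambers $c_n$ with $w(c_n)=w_n$ and
\[
\mu(H_{g'}(c_n))=(w_n^{-1}\mu)(Y)\longrightarrow+\infty.\qedhere
\]
\end{proof}

\begin{corollary}\label{level}
Let $S$ be an affine subdiagram with null root $\delta$. If $\delta(H(g))<0$, then every set $U_dg$ contains a point $g'$ such that $\mu(H_{g'}(\cdot))$ is unbounded above on $\B_S$. Consequently $\delta(H_g(c))\ge0$ for all $g\in\Omega_\mu$ and $c\in\B$.
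\end{corollary}

\begin{proof}
Take distinct $w_n\in W_S$. A limit direction of $(w_n^{-1}\mu)$ is isotropic and supported in $S$, so it is a positive multiple of $\delta$. Since $\delta(\a_i^\vee)\le0$ for all $i\in I$, Lemma~\ref{unbounded} applies with $v=1$. The last assertion follows from the $\Gamma$-invariance of $\Omega_\mu$.
\end{proof}

Let $\omega$ be a limit direction and $\sigma>0$. The Tits cone in $\h^*$ is convex, contains $\mu$ in its interior, and contains $-\omega$ in its closure. So it contains $\mu-\sigma\omega$. Let $v_\sigma$ be the shortest element of $W$ making $\mu-\sigma\omega$ dominant. Then $\Phi_{v_\sigma}$ consists of the positive real roots $\beta$ with $(\mu-\sigma\omega)(\beta^\vee)<0$. These sets increase to $\Psi(\omega)$ as $\sigma\to\infty$.

\begin{lemma}\label{limit}
Let $g_n\to g$, and let $c_n$ be chambers such that $w_n=w(c_n)$ satisfies $|w_n|\to\infty$ and $\liminf\mu(H_{g_n}(c_n))/|w_n|\ge0$. Let $\omega$ be a limit direction of $(w_n^{-1}\mu)$. Then for every $\sigma>0$ there is a chamber $b_\sigma$ with
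\[
w(b_\sigma)=v_\sigma,\qquad \omega(v_\sigma^{-1}H_g(b_\sigma))\le0 .
\]
\end{lemma}

\begin{proof}
We may assume that $\omega_n=-w_n^{-1}\mu/\hgt(\mu-w_n^{-1}\mu)$ tends to $\omega$. For large $n$ we have $\Phi_{v_\sigma}\subset\Phi_{w_n}$. So there is a gallery from $o$ to $c_n$ whose first $m=\ell(v_\sigma)$ steps follow a fixed reduced word for $v_\sigma$. All $\omega_n(\beta_k^\vee)$ in \eqref{height} are positive. Dropping the terms with $k>m$ gives
\[
\omega_n(H(g_n))+\sum_{k\le m}t_{k,n}\,\omega_n(\beta_k^\vee)\le o(1).
\]
Since $\omega(\beta_k^\vee)>0$ for $k\le m$, these $t_{k,n}$ are bounded. By Lemma~\ref{gallery}, the $m$th chamber of the gallery is a fixed chamber $b_\sigma$ along a subsequence. Now let $n\to\infty$.
\end{proof}

\begin{proposition}\label{decay}
For compact $\mathcal K\subset\Omega_\mu$ there are $C,\eta>0$ such that
\[
\mu(H_g(c))\le C-\eta\,\hgt(\mu-w(c)\mu)\qquad(g\in\mathcal K,\ c\in\B).
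\]
\end{proposition}

\begin{proof}
Otherwise there are $g_n\to g$ in $\mathcal K$ and chambers $c_n$ with $\mu(H_{g_n}(c_n))>n-|w(c_n)|/n$. By \eqref{basic} we have $|w(c_n)|\to\infty$, so Lemma~\ref{limit} applies. Choose $d$ and an open set $O$ with $g\in O\subset\Omega_\mu$ and $U_dO=O$. Choose $\sigma$ so that $\Phi_{v_\sigma}$ contains all roots of $\Psi(\omega)$ of height at most $d$. The map $g'\mapsto H_{g'}(b_\sigma)$ is open, so some $g'\in O$ has $\omega(v_\sigma^{-1}H_{g'}(b_\sigma))<0$. Lemma~\ref{unbounded} then produces a point of $O$ at which the terms are unbounded, a contradiction.
\end{proof}

\begin{proposition}\label{siegel}
Let $\mathcal K\subset\Omega_\mu$ be compact and $R\ge3$. Only finitely many chambers are $(I,R)$-reduced for some $g\in\mathcal K$.
\end{proposition}

\begin{proof}
Suppose that distinct chambers $c_n$ are reduced for $g_n\in\mathcal K$. Put $H_n=H_{g_n}(c_n)$, $w_n=w(c_n)$ and $N_n=\hgt(\mu-w_n\mu)$. By \eqref{basic} and Proposition~\ref{decay},
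\begin{equation}\label{chain}
-RN_n\le(\mu-w_n\mu)(H_n)\le\mu(H_n)+O(1)\le-\eta N_n+O(1).
\end{equation}
If $w_n$ were constant along a subsequence, then $\mu(H_n)$ would be bounded below there. This bounds the $t_k$ in \eqref{height}, contrary to Lemma~\ref{gallery}. So $N_n\to\infty$, and we may assume that $\psi_n=(\mu-w_n\mu)/N_n$ tends to some $\psi$. Let $S=\supp\psi$. Since all $\a_i(H_n)\ge-R$, it follows from \eqref{chain} that $\a_i(H_n)$ is bounded for $i\in S$, and that
\begin{equation}\label{negative}
\limsup\psi(H_n)\le-\eta .
\end{equation}

We claim that the orbit $W_S\psi$ is bounded. Fix $v=s_{j_m}\cdots s_{j_1}$ with all $j_k\in S$. Start at $c_n$ and make $m$ moves. At the $k$th move, stay at the current chamber $c$ if $\ell(s_{j_k}w(c))<\ell(w(c))$. Otherwise go to a $j_k$-neighbor with $p=1$ and $|x+q|\le1/2$. Such a move changes $H_{g_n}(\cdot)$ by $-\log|z+q|\,\a_{j_k}^\vee$, where $y\le|z+q|\le y+1$. By induction on $k$, the final chamber $c_n'$ has $H_{g_n}(c_n')=H_n+O_v(1)$. Also $w(c_n')\ge vw_n$ in the Bruhat order, so
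\[
\hgt(\mu-w(c_n')\mu)\ge\hgt(\mu-vw_n\mu)\ge N_n\hgt(v\psi_n).
\]
Proposition~\ref{decay} and \eqref{chain} now give $\eta N_n\hgt(v\psi_n)\le RN_n+O_v(1)$. Hence $\hgt(v\psi)\le R/\eta$. Since $v\psi\in Q_+$, the claim follows.

No component of $S$ is of finite type, since its longest element would move $\psi$ out of $Q_+$. Suppose that $\psi(\a_i^\vee)\ne0$ for some $i\in S$. Then $\a_i$, being a multiple of $\psi-s_i\psi$, has a bounded $W_S$-orbit. By the same argument so does every simple root in its component. That component then has finitely many real roots, so it is of finite type, which is impossible. By Lemma~\ref{weyl}(c), $\psi$ is therefore a positive combination of null roots of affine subdiagrams. Corollary~\ref{level} gives $\psi(H_n)\ge0$, contradicting \eqref{negative}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}(1) and of the inclusions]
Let $\mathcal K\subset\Omega_\mu$ and $\mathcal L\subset\G$ be compact. For small $\epsilon>0$ we can write
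\[
\re\lambda+\rho=(2+\epsilon)\rho+\epsilon\mu+\nu_\lambda\qquad(\lambda\in\mathcal L)
\]
with $\nu_\lambda$ dominant. The following statements hold uniformly on $\mathcal L\times\mathcal K$. The sum $\sum_ce^{(2+\epsilon)\rho(H_g(c))}$ is bounded, by Propositions~\ref{contract} and~\ref{siegel}. The numbers $\nu_\lambda(H_g(c))$ are bounded above, because every chamber reduces into a fixed finite set. Finally $\mu(H_g(c))\to-\infty$, by Proposition~\ref{decay} and Lemma~\ref{gallery}. Hence $E_\lambda(g)$ converges absolutely and uniformly on $\mathcal L\times\mathcal K$.

Thus $\Omega_\mu\subset\E\subset\N$. Since $\Omega_\mu$ is open, it lies in $\Omega_{\mu'}$ for every $\mu'\in\Cs$, so all these sets equal $\Omega$. For $\lambda\in\G$, an open set on which $E_\lambda$ converges absolutely lies in $\Omega_{\re\lambda+\rho}=\Omega$. If $\re\lambda(\a_i^\vee)\le1$, then already the sum over the $i$-neighbors of $o$ fails to converge absolutely, because $\sum_{(p,q)=1}|pz+q|^{-s}=\infty$ for $s\le2$.

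Finally, let $H(g)\in\mathfrak C$, and let $H^+$ be its $W$-conjugate in the closed fundamental chamber. By \eqref{basic}, $\rho(H_g(c))\le\rho(H^+)$ for all $c$. So the open set $UA_{\mathfrak C}K$ lies in $\Omega$, and so do its $\Gamma$-translates.
\end{proof}

\section{Convergence in the absence of affine subdiagrams}\label{sec:noaff}

Throughout this section $\mathsf A$ has no affine subdiagram. We shall show that $\N$ is open; compare Bowditch's openness theorem for Markoff triples \cite{Bow}. Fix a norm on $\h$.

\begin{proposition}\label{finite}
If $g\in\N$ and $R\ge3$, then only finitely many chambers are $(I,R)$-reduced.
\end{proposition}

\begin{proof}
We prove by induction on $|S|$ that there is a constant $C$ such that
\begin{equation}\label{induct}
\|H_g(c)\|\le C(1+\|H_g(b)\|)
\end{equation}
whenever $w(b,c)\in W_S$ and $c$ is $(S,R)$-reduced. Since $g\in\N$, the case $S=I$, $b=o$ gives the proposition. The case $S=\emptyset$ is trivial.

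Suppose that \eqref{induct} fails for $S$. Then there are pairs $(b_n,c_n)$ as above with $1+\|H_g(b_n)\|=o(L_n)$, where $L_n=\|H_g(c_n)\|$. We pass to subsequences freely. Let
\[
-H_g(c_n)/L_n\longrightarrow X=\sum_{i\in S}X_i\a_i^\vee\ne0 .
\]
As $g\in\N$, we have $\mu(X)\ge0$ for all $\mu\in\Cs$, so all $X_i\ge0$. Also $\a_i(X)\le0$ for $i\in S$. Put
\[
J=\{i\in S:\a_i(X)=0\},\qquad J_0=\{i\in J:X_i>0\}.
\]
A node of $J\setminus J_0$ is joined to no $j$ with $X_j>0$, so $W_J=W_{J_0}\times W_{J\setminus J_0}$. For $i\in J_0$ we have $\sum_{j\in J_0}X_ja_{ji}\ge0$. By \cite[Theorem~4.3]{K} no component of $J_0$ is indefinite, so $J_0$ is of finite type. Its Cartan matrix is then nonsingular, and therefore $X_i>0$ for some $i\in S\setminus J$.

Write $w(b_n,c_n)=v_nw_n$, with $v_n\in W_J$ and $w_n$ shortest in $W_Jw_n$. Since $X$ is not supported in $J$, we have $w_n\ne1$ for large $n$. Let $e_n$ be the chamber with $w(b_n,e_n)=w_n$ and $w(e_n,c_n)=v_n$, and let $c_n'$ be its $(J,R)$-reduction. The induction hypothesis for $(c_n,c_n')$ gives $\|H_g(c_n')\|=O(L_n)$. So we may assume that $-H_g(c_n')/L_n\to X'$. Again all $X_i'\ge0$, and $X_i'=X_i$ for $i\notin J$.

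We claim that $X_i'\ge X_i$ for $i\in J$. This is clear if $i\notin J_0$. For $i\in J_0$, \eqref{basic} gives
\[
\varpi_i(H_g(c_n'))\le\big(w(c_n,c_n')^{-1}\varpi_i\big)(H_g(c_n)).
\]
The orbit $W_J\varpi_i=W_{J_0}\varpi_i$ is finite, and all its elements take the value $X_i$ on $X$. Dividing by $L_n$ proves the claim.

Let $\psi_n=(\rho-w_n\rho)/|w_n|$ tend to $\psi$. Then $\psi_n(\a_i^\vee)\le0$ for $i\in J$. By Lemma~\ref{weyl}(d), the set $\supp\psi\subset S$ is not contained in $J$. Hence
\[
\psi(X')\le\psi(X)<0 .
\]
On the other hand, \eqref{step}, \eqref{basic} and Lemma~\ref{weyl}(a) give
\[
\psi_n(H_g(c_n'))\le\psi_n(H_g(e_n))\le\frac{(w_n^{-1}\rho-\rho)(H_g(b_n))}{|w_n|}=o(L_n).
\]
Thus $\psi(X')\ge0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}(3)]
Suppose that $g\in\N\setminus\Omega$. Write
\[
H_g(c)=H(g)-\sum_ih_i(c)\a_i^\vee .
\]
By Proposition~\ref{finite} and \eqref{step}, each $h_i$ is bounded below on $\B$. Since $g\notin\Omega$, there are $g_n\to g$ and $c_n$ with $\rho(H_{g_n}(c_n))\to\infty$, and then $|w(c_n)|\to\infty$ by \eqref{basic}. Take $\omega$ and $b_\sigma$ from Lemma~\ref{limit}, with $\mu=\rho$. The weight $\nu_\sigma=v_\sigma(\rho-\sigma\omega)$ is dominant, and
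\begin{equation}\label{nu}
\nu_\sigma(H_g(b_\sigma))\ge(v_\sigma\rho)(H_g(b_\sigma))\ge\rho(H(g)).
\end{equation}
Both summands of $\rho-\nu_\sigma=(\rho-v_\sigma\rho)+\sigma v_\sigma\omega$ lie in $Q_+$. Either $|v_\sigma|\to\infty$ or $v_\sigma$ is eventually constant, so $M_\sigma=\hgt(\rho-\nu_\sigma)\to\infty$. Along a sequence $\sigma\to\infty$ we have $(\rho-\nu_\sigma)/M_\sigma\to\theta\in Q_+$, and $\theta(\a_i^\vee)\le0$ for all $i$. Let $J=\{i:\theta(\a_i^\vee)=0\}$. By Lemma~\ref{weyl}(c), $(\theta|\theta)<0$ and there is some $j\in\supp\theta\setminus J$.

By \eqref{nu}, $\sum_ih_i(b_\sigma)\nu_\sigma(\a_i^\vee)\le O(M_\sigma)$. Hence $h_i(b_\sigma)$ is bounded for $i\notin J$. Let $b_\sigma'$ be the $(J,3)$-reduction of $b_\sigma$. For $i\notin J$, the quantity
\[
\a_i(H_g(b_\sigma'))=\a_i(H(g))-2h_i(b_\sigma)+\sum_{k\ne i}|a_{ki}|\,h_k(b_\sigma')
\]
is bounded below. So all $b_\sigma'$ are $(I,R)$-reduced for one $R$, and by Proposition~\ref{finite} we may assume that they coincide. Then $v_\sigma\in W_Jv$ for a fixed $v$.

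It follows that the coefficient of $\a_j$ in $\rho-\nu_\sigma$ equals that in $\rho-v(\rho-\sigma\omega)$, which is an affine function of $\sigma$. This coefficient is comparable to $M_\sigma$, so $M_\sigma\asymp\sigma$. But $(\nu_\sigma|\nu_\sigma)=(\rho|\rho)-2\sigma(\rho|\omega)$. Dividing by $M_\sigma^2$ gives $(\theta|\theta)=0$, a contradiction. Hence $\Omega=\E=\N$.

For the second assertion, note that there is $\eta>0$ such that every $w\ne1$ satisfies $(w^{-1}\rho)(\a_i^\vee)\le-\eta|w|$ for some $i$. Otherwise some limit direction would have $\omega(\a_i^\vee)\le0$ for all $i$, contrary to Lemma~\ref{weyl}(b),(c). Let $u=u_{\a_1}(\frac12)\cdots u_{\a_r}(\frac12)$. By \eqref{t} there is $t_0>0$ such that, for $g$ near $u$, every step leaving $o$ has $t\ge t_0$. Given $c$ with $w(c)=w\ne1$, begin the gallery from $o$ to $c$ with the index $i$ just found. Then \eqref{height} gives
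\[
\rho(H_g(c))\le\rho(H(g))+O(\|H(g)\|\,|w|)-\eta t_0|w| .
\]
Since $H(u)=0$, this shows that $u\in\Omega$.

If $\mathsf A$ is not of finite type, there is a positive imaginary root $\delta$ with all $\delta(\a_i^\vee)\le0$, and $W\delta\subset\Phi_+$ \cite[Proposition~5.2, Theorem~5.6]{K}. For $H(g)\in\mathfrak C$, \eqref{height} gives $\delta(H_g(c))\ge\delta(w(c)H(g))\ge0$. So $\delta(H(\cdot))\ge0$ on the closure of $\Gamma UA_{\mathfrak C}K$, whereas $\Omega$ contains $ue^H$ for all small $H$.
\end{proof}

\section{Convergence at negative level}\label{sec:neg}

Fix an affine subdiagram $S$, with null root $\delta$ and canonical central element $\delta^\vee\in\sum_{i\in S}\Z_{>0}\a_i^\vee$. Put $\|H\|_S=\max_{i\in S}|\a_i(H)|$. The level $\delta(H_g(c))$ is constant on $\B_S$. Hence $\|H_g(c)\|_S$ is bounded on the $(S,R)$-reduced chambers of $\B_S$, and for these chambers
\begin{equation}\label{line}
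H_g(c)\in\R\delta^\vee+O(1).
\end{equation}
Call $g$ \emph{$S$-proper} if $\mu(H_g(c))\to-\infty$ on $\B_S$ for some $\mu\in\Cs$. In that case reduction terminates in $\B_S$. By \eqref{line}, every dominant weight is then bounded above on $H_g(\B_S)$. In particular the condition does not depend on $\mu$.

\begin{lemma}\label{lift}
Let $Z\in\h$ satisfy $\a_i(Z)=0$ for $i\in S$ and $\a_j(Z)=1$ for $j\notin S$. Let $g=ue^H$ and $g_N=ge^{NZ}$. Then $H_{g_N}(c)=H_g(c)+NZ$ for $c\in\B_S$. If $g$ is $S$-proper, then $g_N\in\N$ for all large $N$.
\end{lemma}

\begin{proof}
Write $u=u'u''$, where $u''$ involves only the positive roots supported in $S$, and $u'$ only the remaining ones. A chamber of $\B_S$ is represented by an element $\gamma$ of the group generated by the $\varphi_i(SL_2(\Z))$, $i\in S$. Then $\gamma u'\gamma^{-1}\in U$, and $e^Z$ commutes with $\gamma$ and $u''$. This gives the first assertion.

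If $g$ is $S$-proper, there is $H_1\in\h$ such that
\[
H_g(b)=H_1-\sum_{i\in S}h_i(b)\a_i^\vee\qquad(b\in\B_S),
\]
with $h_i(b)\ge0$ and $\sum_ih_i(b)\to\infty$. Given $c\in\B$, write $w(c)=wv$ with $v\in W_S$ and $w$ shortest in $wW_S$. Let $b$ be the chamber with $w(b)=v$ and $w(b,c)=w$. Let $\mu\in\Cs$ and $\epsilon=\min_i\mu(\a_i^\vee)$. Then $(w^{-1}\mu)(\a_i^\vee)\ge\epsilon$ for $i\in S$. By Lemma~\ref{weyl}(d), for $N$ large independently of $\mu$ and $w$,
\[
(\mu-w^{-1}\mu)(H_1+NZ)\ge\hgt(\mu-w^{-1}\mu)\ge\epsilon\,\ell(w).
\]
Applying \eqref{height} to a gallery from $b$ to $c$, we obtain
\[
\mu(H_{g_N}(c))\le\mu(H_1+NZ)-\epsilon\Big(\ell(w)+\sum_ih_i(b)+\sum_kt_k\Big).
\]
By Lemma~\ref{gallery}, a bound on the last bracket leaves finitely many $c$.
\end{proof}

We recall the Gindikin--Karpelevich formula for one Bruhat cell (\cite{G04}; \cite[\S\S3--4]{CGLLM}). For $\nu\in\rho+\Cs$ it reads
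\begin{equation}\label{GK}
\int_{(\Gamma\cap U)\backslash U}\ \sum_{w(c)=w}e^{(\nu+\rho)(H_{ue^H}(c))}\,du
=e^{(w^{-1}\nu+\rho)(H)}\prod_{\beta\in\Phi_{w^{-1}}}\mathbf c(\nu(\beta^\vee)),
\end{equation}
where
\[
\mathbf c(s)=\frac{\zeta(s)}{\zeta(s+1)}\int_\R(1+x^2)^{-(s+1)/2}\,dx\qquad(s>1).
\]
The Dirichlet series $\zeta(s)/\zeta(s+1)$ has positive coefficients. So both sides of \eqref{GK}, as functions of $\nu$, are Laplace transforms of positive measures on $\h$. They are finite and equal on an open set, so the measures coincide. Therefore \eqref{GK} holds for every real $\nu$ with $\nu(\beta^\vee)>1$ for all $\beta\in\Phi_{w^{-1}}$. Note that $\mathbf c(s)$ decreases to $0$ as $s\to\infty$, a fact also used in \cite[\S3]{CGLLM}.

\begin{proposition}\label{moment}
There is $\kappa>0$ with the following property. If $|\delta(H)|<\kappa$, then for almost all $u$ the sum $\sum_{c\in\B_S}e^{\mu(H_{ue^H}(c))}$ is finite for every $\mu\in2\rho+\Cs$.
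\end{proposition}

\begin{proof}
Let $\mathfrak a$ be the span of the $\a_i$, $i\in S$. For $w\in W_S$, the element $\rho-w\rho\in\mathfrak a$ is at least $1$ on the coroots of $\Phi_{w^{-1}}$. The real coroots of $S$ are finite in number modulo $\R\delta^\vee$, so they define only finitely many linear forms on $\mathfrak a$. We can therefore choose elements $\nu_w$, for $w\in W_S$, from a fixed finite subset of $\mathfrak a$ so that
\[
\nu_w(\beta^\vee)\ge1\qquad(\beta\in\Phi_{w^{-1}}).
\]
The group $W_S$ fixes $\delta$ and acts on $\mathfrak a/\R\delta$ through a finite group. Applying one letter at a time, we see that $w^{-1}\nu_w$ differs from an element of a fixed finite set by $m\delta$, where $|m|\le C_1\ell(w)$ for a constant $C_1>0$.

Choose $s>1$ with $\mathbf c(s)\le1/4r$, and put $\kappa=(\log2)/(sC_1)$. Let $|\delta(H)|<\kappa$. For $\nu=s\nu_w$, the right side of \eqref{GK} is $O_H((2r)^{-\ell(w)})$, which is summable over $W_S$. Choose $C_2$ with $|s\nu_w(\cdot)|\le C_2\|\cdot\|_S$ for all $w$. Then for almost all $u$ the point $g=ue^H$ satisfies
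\begin{equation}\label{first}
\sum_{c\in\B_S}\exp\big(\rho(H_g(c))-C_2\|H_g(c)\|_S\big)<\infty .
\end{equation}

Fix such a $g$ and any $R\ge3$. We show that $(S,R)$-reduction terminates in $\B_S$. If it does not, let $H_0+X_n$ be the value of $H_g$ after $n$ steps, where $X_n\in\sum_{i\in S}\R_{\ge0}\a_i^\vee$ and $\rho(X_n)\ge n$. By \eqref{step}, each step replaces a vector $Y$ by a point of the segment from $Y$ to $s_iY$, so it does not increase $(Y|Y)$. Thus
\[
(X_n|X_n)\le-2(H_0|X_n)=O(\rho(X_n)).
\]
The form is positive semidefinite on the span of the $\a_i^\vee$, $i\in S$. So the Cauchy--Schwarz inequality gives $\|X_n\|_S=O(\rho(X_n)^{1/2})$. The terms of \eqref{first} are then unbounded, which is absurd.

By \eqref{first}, the sum of $e^{\rho(H_g(c))}$ over the $(S,R)$-reduced chambers of $\B_S$ is finite. By \eqref{line} the same holds with $\mu$ in place of $\rho$, because $\mu(\delta^\vee)>\rho(\delta^\vee)$. Proposition~\ref{contract} completes the proof.
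\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{affine}]
If $\delta(H)>0$, then $H\in\mathfrak C$ \cite[Proposition~5.8]{K}, and so $ue^H\in\Omega$ for all $u$. For $-\kappa<\delta(H)\le0$, apply Proposition~\ref{moment} with $S=I$. The last assertion follows from Corollary~\ref{level} when $\lambda\in\G$, and from Theorem~\ref{main}(1) otherwise.
\end{proof}

It remains to construct a point at which the terms tend to zero too slowly. Let $U^0\subset U$ be the abstract group generated by the $u_{\a_i}(\R)$, $i\in I$. It maps onto each $U/U_d$, since the simple root vectors generate the Lie algebra of that group. For a product $u'=\prod_{k=1}^mu_{\a_{j_k}}(x_k)$ and $0\le t\le1$, put $u'(t)=\prod_ku_{\a_{j_k}}(tx_k)$. For $t>0$ this is a conjugate of $u'$ under $A^+$. So $u'\in U_d$ implies $u'(t)\in U_d$ for all $t$.

Give $V$ its positive definite contravariant form \cite[Theorem~11.7]{K}. Then $K$ acts isometrically and the weight spaces are orthogonal. For a unit highest weight vector $v_\Lambda$ we have
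\begin{equation}\label{norm}
-\Lambda(H_g([\gamma]))=\log\|g^{-1}\gamma^{-1}v_\Lambda\| .
\end{equation}

\begin{lemma}\label{stable}
Let $ue^{H_0}$ be $S$-proper, let $\delta(H)>\delta(H_0)$, and let $u'\in U^0$. Then $\Lambda(H_{uu'(t)e^H}(c))\to-\infty$ on $\B_S$, uniformly for $0\le t\le1$.
\end{lemma}

\begin{proof}
Let $V_S$ be the sum of the weight spaces $V_{\Lambda-\beta}$ with $\supp\beta\subset S$, inside the module generated by $v_\Lambda$. It is stable under $U$, $A^+$ and the $\varphi_i(SL_2(\R))$ with $i\in S$. By \eqref{norm}, it suffices to show that $e^{-H_0}u'(t)e^H$ is a bounded operator on $V_S$, uniformly in $t$. Inserting torus elements of increasing level between the factors, we reduce to operators $u_{\a_i}(x)e^Y$ with $x$ bounded, $Y$ fixed and $\delta(Y)>0$.

Any $Y$ with $\delta(Y)>0$ is $W_S$-conjugate to an element on which $\a_i\ge0$ for all $i\in S$ \cite[Proposition~5.8]{K}. So $e^Y$ is bounded on $V_S$. The logarithm of its norm is convex in $Y$, hence locally bounded on the half space $\delta>0$.

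If $i\notin S$, then $u_{\a_i}(x)$ acts trivially on $V_S$. If $i\in S$, the Cartan decomposition of $SL_2(\R)$ gives $u_{\a_i}(x)e^Y=k\,e^{Y+\tau\a_i^\vee}k'$, with $k,k'\in\varphi_i(SO(2))$ and $\tau$ bounded. Since $\delta(\a_i^\vee)=0$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}(4)]
Let $\Sigma$ be the open set of $g$ with $-\kappa<\delta(H(g))<0$. By Corollary~\ref{level} it is disjoint from $\overline\Omega$. By Proposition~\ref{moment}, almost all of its points are $S$-proper. The translations $H\mapsto H+NZ$ of Lemma~\ref{lift}, for $N\in\Z$, preserve $\Sigma$ and preserve null sets. So $\N\cap\Sigma$ has positive measure, and by part (2) so does $\E\cap\Sigma$.

Now fix an $S$-proper point $u_1e^{H_0}\in\Sigma$, and fix $H$ with $\delta(H_0)<\delta(H)<0$. For $u\in U$ and $c\in\B_S$ put $h_u(c)=-\Lambda(H_{ue^H}(c))$. By \eqref{norm}, $h_u(c)$ depends only on $uU_d$ once $d$ is large in terms of $c$. Let $\tau_n=\log\log(n+2)$. We construct $u_n\in u_1U^0$, finite sets $F_n\subset\B_S$, integers $d_n$ and chambers $c_n$, starting from $F_0=\emptyset$ and $d_0=0$.

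Given $u_n$, put
\[
F_n=F_{n-1}\cup\{c:h_{u_n}(c)\le\tau_n\},
\]
which is finite by Lemma~\ref{stable}. Choose $d_n>d_{n-1}$ so that the values of $h_u$ on $F_n$ depend only on $uU_{d_n}$. By Corollary~\ref{level} there are $u'\in U_{d_n}$ and $c\notin F_n$ with $h_{u_nu'}(c)<\tau_n$. Since $U^0$ maps onto every $U/U_d$, we may take $u'\in U^0\cap U_{d_n}$. By Lemma~\ref{stable}, the function
\[
t\longmapsto\min_{c\in\B_S\setminus F_n}h_{u_nu'(t)}(c)
\]
is continuous on $[0,1]$. It is greater than $\tau_n$ at $0$ and smaller than $\tau_n$ at $1$. Choose $t$ at which it equals $\tau_n$, let $c_n\notin F_n$ attain the minimum there, and put $u_{n+1}=u_nu'(t)$.

The $u_n$ converge to some $u\in U$, and $h_u=h_{u_n}$ on $F_n$. Every chamber of $\B_S$ lies in some $F_n$, because $h_{u_n}(c)$ is eventually constant and $\tau_n\to\infty$. On $F_{n+1}\setminus F_n$ we have $h_u\ge\tau_n$. So $g=ue^H$ is $S$-proper. Moreover $c_n\in F_{n+1}\setminus F_n$ and $h_u(c_n)=\tau_n$.

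Given $\lambda\in\h_\C^*$, choose $s>0$ so that $s\Lambda-\re\lambda-\rho$ is dominant. This weight is bounded above on $H_g(\B_S)$. Hence the term of $E_\lambda(g)$ at $c_n$ has absolute value at least a positive constant times $(\log(n+2))^{-s}$, and these terms are not summable. By Lemma~\ref{lift} the same is true at $g_N$, which lies in $\N$ for large $N$.
\end{proof}

\end{document}
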